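# Liquid-liquid critical points of finite-range fluids in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Simulations of supercooled water infer a liquid-liquid critical point from a density jump that disappears on heating. We prove this inference for infinite three-dimensional fluids with finite-range many-body interactions. If density identifies the phases, then pure phases near any end of the coexistence line have order-one conditional correlations over arbitrarily large distances. For cooperative interactions the hypothesis holds automatically, and the Ornstein-Zernike correlation length diverges. We then give a one-component two-state fluid that provably has a vapor, two liquids, a negatively sloped liquid-liquid line, and two critical points. To our knowledge, this is the first proof of a liquid-liquid critical point in a translation-invariant continuum fluid with finite-range forces. Whether density functional models of water meet the hypotheses remains a numerical question.

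---

Poole et al. [1] proposed that water's anomalies originate in a liquid-liquid transition (LLT) between a low-density liquid (LDL) and a high-density liquid (HDL), ending at a liquid-liquid critical point (LLCP). Simulations of empirical models support this picture [2,3]. Gartner et al. [4] extended the evidence to a neural network potential trained on the SCAN density functional. In a box of 192 molecules they found a discontinuous density change along a cold isotherm and a high-pressure isobar, and a continuous one along a warm isotherm and a low-pressure isobar. They concluded that an LLCP lies in the enclosed region. Later work has constrained the LLCP with a more accurate many-body potential [5], and x-ray experiments have observed a crossover from a discontinuous to a continuous transformation [6].

A critical point, however, is a property of an infinite system, and a disappearing density jump does not by itself imply one. At the maximum of a melting curve, for example, the jump vanishes while the two phases remain distinct.

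Rigorous theory has so far concentrated on the jump. First-order transitions are proved for the Widom-Rowlinson fluid [7-10] and for several other continuum models [11-13]. These results leave open what happens where coexistence stops. Critical points are understood for the Ising model [14], and hence for water-like lattice models that map onto it [15]. Those proofs rely on correlation inequalities and reflection positivity that are unavailable for continuum fluids.

In this work, we establish criticality at the end of a coexistence line without such tools and without symmetry between the phases. The idea is that two distinct phases that look almost identical locally must be correlated over long distances. We give a general theorem, a stronger one for cooperative fluids, and an unconditional example. The Supplemental Material (SM) contains the proofs.

We consider classical molecules with positions in $\mathbb R^3$ and internal states, such as orientation or geometry, in a compact set. The energy is translation invariant and finite for an isolated molecule. We assume that the energy $u(x|\omega)$ of inserting a molecule $x$ into an allowed configuration $\omega$

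- depends only on molecules closer to $x$ than a fixed range $R$;
- is bounded below by a constant $-u_0$.

Hard cores, directional bonds and many-body terms are allowed. In particular, a sum of bounded neural network atomic energies with a cutoff qualifies, for intact molecules with a hard core.

A state point is a temperature $T=1/k_B\beta$ and an activity $z=e^\alpha$. The pressure $P$ is continuous and strictly increasing in $z$, so $(T,P)$ are equivalent coordinates. By a *state* we mean a translation-invariant infinite-volume Gibbs state. Let $\rho^+$ and $\rho^-$ be the largest and smallest number densities of states at a given state point, and let $\mathcal C$ be the coexistence set, where $\rho^+>\rho^-$. We say that *density identifies the phases* if $\rho^+$ and $\rho^-$ each belong to only one state. These states, $\mu^+$ and $\mu^-$, are the *pure phases*. They are ergodic, and they coincide off $\mathcal C$.

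An *end point* is a point $c=(T_c,z_c)$ of the closure $\overline{\mathcal C}$ near which there is no coexistence for $T>T_c$, or none for $T<T_c$. This definition captures the situation inferred in Ref. [4]. Suppose that $\overline{\mathcal C}$ meets the interior of a closed rectangle in the $T$-$P$ plane, and meets its boundary in only one point. Then the highest or the lowest temperature of $\overline{\mathcal C}$ in the rectangle is attained at an interior point, which is an end point.

We measure correlations at a scale $L\ge4R$ by freezing part of the fluid in a typical equilibrium configuration. Let $\|\cdot\|$ denote total variation distance, the largest difference in the probability of any event. Let $Q_a$ be the cube of side $a$ centered at the origin, and $\omega_A$ the configuration in a region $A$. For a state $\mu$, define

$$\varphi_\mu(A,C|B)=\big\langle\,\|\mu(\omega_A\in\cdot\,|\,\omega_B,\omega_C)-\mu(\omega_A\in\cdot\,|\,\omega_B)\|\,\big\rangle_\mu .\tag{1}$$

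This is the mean influence of $C$ on $A$ when $B$ is frozen. Let $\Phi_\mu(L)$ be its largest value over four geometries:

- A cavity: $A=Q_{5L/2}$, $B$ is empty, and $C=Q_{3L}\setminus Q_{3L-2R}$. This is a point-to-set correlation, as used for glasses [16].
- Three boxes, of sizes $3L\times2L\times2L$, $3L\times3L\times2L$ and $3L\times3L\times3L$. The $j$th box is cut perpendicular to the $j$th axis into consecutive slabs $A,B,C$ of thickness $L$.

In each geometry, the distance between $A$ and $C$ grows in proportion to $L$.

**Theorem 1.** *Suppose that density identifies the phases near an end point $c$. Then every neighborhood of $c$ contains pure phases $\mu$ with*

$$\Phi_\mu(L)>1/400$$

*at arbitrarily large scales $L$. In addition, either*

*(i) $\rho^+-\rho^-\to0$ on approaching $c$, or*

*(ii) on the one-phase side, the supremum of the isothermal compressibility along isotherms near $c$ diverges at least as fast as $|T-T_c|^{-1}$.*

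The threshold $1/400$ is independent of the potential. The hypothesis excludes the melting-curve maximum, where two phases share one density.

Scattering experiments measure the pair correlation function $g(\mathbf r)$ rather than $\Phi$. Write $H=\rho^2(g-1)$ and

$$M=\int r^2H\,d^3r,\qquad \xi^2=\frac{M}{6\left(\rho+\int H\,d^3r\right)} ,\tag{2}$$

with $\xi=\infty$ if $M=\infty$. For an isotropic fluid, $\xi$ is the Ornstein-Zernike length in the expansion $S(k)/S(0)\simeq1-k^2\xi^2$ of the structure factor.

We call a fluid *cooperative* if $u(x|\omega)$ never increases when molecules are added to $\omega$. Examples are embedded-atom energies $\int F\big(\sum_i w(\mathbf r-\mathbf r_i)\big)d^3r$, with $F$ concave and of bounded slope, and $w\ge0$ bounded and of finite range.

**Theorem 2.** *In a cooperative fluid, density identifies the phases, $H\geq0$ in the pure phases, and their correlation length $\xi$ is unbounded in every neighborhood of every end point. Moreover, coexisting pure phases whose density difference $\Delta$ is at most $(128\pi R^3)^{-1}$ satisfy*

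$$M^++M^-\ \ge\ \frac{1}{768\pi R}\,\big(8\pi R^3\Delta\big)^{-1/2}.\tag{3}$$

Eq. (3) turns the vanishing of the density jump into a quantitative divergence. It implies $\max(\xi^+,\xi^-)\ge\text{const}\cdot\Delta^{-1/10}$ near $c$.

We now give a fluid for which no hypothesis is left to check. It combines the two-state picture of water [17] with the mechanism of interpenetrating networks [18]. Each molecule converts freely between two equally weighted states $s=1,2$, and state 2 costs an energy $\delta>0$. Place a ball of volume $v_s$ around each molecule in state $s$, and let $V_s$ be the volume of the union of these balls. With $N_2$ molecules in state 2, the energy is

$$U=\varepsilon_1\frac{V_1}{v_1}+\varepsilon_2\frac{V_2}{v_2}+\delta N_2 ,\qquad\varepsilon_1,\varepsilon_2>0 .\tag{4}$$

Molecules in the same state attract with a saturating force. The two networks interact only by exchanging molecules. This potential has finite range, is invariant under translations and rotations, and does not depend on temperature.

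**Theorem 3.** *There is an absolute constant $Y\ge10$ such that the following holds whenever $\varepsilon_1/\varepsilon_2\ge2Y^2$ and $v_1/v_2\ge2Y^2\varepsilon_1/\varepsilon_2$.*

*(a) Every isotherm with $k_BT\le\varepsilon_2/Y$ has exactly two density jumps. The vapor-LDL jump is at $z=\beta\varepsilon_1/v_1$. The LDL-HDL jump is at the higher activity $z=\beta\varepsilon_2e^{\beta\delta}/v_2$. All the pure phases are homogeneous and isotropic.*

*(b) The LLT pressure strictly decreases with temperature for $k_BT\le\min(\delta,\varepsilon_2/Y)$, as it does in water models.*

*(c) The vapor-liquid and liquid-liquid coexistence sets have disjoint closures. Each has an end point at its highest temperature, near which $\xi$ is unbounded. These two critical temperatures are $\varepsilon_1/k_By_*$ and $\varepsilon_2/k_By_*$, with the same number $y_*\in[1/Y,Y]$.*

The jumps in part (a) follow from known results on the Widom-Rowlinson fluid [8-10]. The new step is the criticality in part (c). Its proof also shows that the original three-dimensional Widom-Rowlinson fluid has a critical point with unbounded $\xi$, which to our knowledge had not been proved.

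We emphasize the limits of these results. They do not prove that SCAN water, or real water, has an LLT. Theorem 1 can be applied to a machine-learned potential with a finite-range restraint against crystallization. It then reduces the existence of criticality to two statements about the infinite system: that the density jump exists and ends, and that density identifies the phases. Finite-box data can support these statements but cannot prove them. A large $\Phi$ could also reflect ordering along the frozen slab, so Theorem 2 has the stronger conclusion. Its cooperativity assumption excludes hard cores, and Eq. (4) has neither hard cores nor directional bonds. Finally, we do not obtain Ising exponents, and we do not exclude alternative (ii), in which a finite jump survives at the critical point.

Within these limits, the passage from a terminating density jump to a critical point is now a theorem, and the two-critical-point scenario is realized rigorously in an infinite continuum fluid. The main open step is to extend Eq. (3) to molecules with repulsive cores.

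**Methods, Data, and Code Availability:**

This work is entirely analytical. No simulations were performed, and no data or code were generated.

---

# Supplemental Material

**Methods:**

**S1. Gibbs states and end points.**

We use the standard theory of Gibbs point processes [19]. In a bounded region $\Lambda$ with exterior configuration $\eta$, the Gibbs distribution $\gamma_\Lambda(\cdot|\eta)$ gives an $n$-molecule configuration $\omega$ the probability density

$$z^ne^{-\beta U(\omega|\eta)}\big/\big(n!\,\Xi_\Lambda(\eta)\big).\tag{S1}$$

Here $U(\omega|\eta)$ is the sum of the successive insertion energies. A Gibbs state has these conditional distributions, and translation-invariant ones exist at every state point.

Let $\lambda$ be $ze^{\beta u_0}$ times the total weight of the internal states. Then $1\le\Xi_\Lambda\le e^{\lambda|\Lambda|}$, and the $n$-point correlation functions of any Gibbs state are at most $\lambda^n$. Near a given state point we treat $\lambda$ as a constant. Convergence of states always means convergence in total variation on every bounded region.

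**Lemma 1.** *(a) If a sequence of state points converges, any corresponding sequence of states has a subsequence converging to a state at the limit point. Moments of particle numbers in bounded regions converge along it.*

*(b) The function $\psi=\beta P$ is finite and convex in $(\beta,\alpha)$. Its left and right $\alpha$-derivatives are $\rho^-$ and $\rho^+$.*

*Proof.* (a) In each cube the $n$-molecule probability densities are bounded uniformly, by a bound that is summable over $n$. A diagonal weak-* extraction gives a subsequence along which the averages of all bounded local functions converge.

The probability density of $\omega$ in $\Lambda$ is the average of (S1) over $\eta$. Expression (S1) is a bounded local function of $\eta$, and it is continuous in $(\beta,z)$ uniformly in $\eta$. The densities therefore converge pointwise, and hence in total variation by dominated convergence. The same uniformity carries the Gibbs property to the limit. The bounds $\lambda^n$ give convergence of moments.

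(b) Take a state of density $\rho$ and a cube $\Lambda$. Given everything else, the layer $W$ of width $R$ around $\Lambda$ is empty with probability at least $e^{-\lambda|W|}$. The law of $\omega_\Lambda$ is therefore at most $e^{\lambda|W|}\gamma_\Lambda(\cdot|\emptyset)$. Jensen's inequality gives, for empty boundary conditions,

$$\ln\Xi_\Lambda(\alpha')-\ln\Xi_\Lambda(\alpha)\ge(\alpha'-\alpha)\rho|\Lambda|-\lambda|W| .$$

Thus $\rho$ is a subgradient in $\alpha$ of every limit of the convex functions $|\Lambda|^{-1}\ln\Xi_\Lambda$. Every such limit vanishes as $z\to0$, so the limit $\psi$ is unique. Applying (a) as $\alpha'$ approaches $\alpha$ from either side shows that both one-sided derivatives are attained. ∎

Since an isolated molecule has finite energy, $\rho^->0$, so $P$ increases strictly with $z$.

If density identifies the phases, $\mu^\pm$ are extreme points of the set of states, and hence are ergodic. For two states, let $D(a)$ be the total variation distance between their restrictions to $Q_a$. It is nondecreasing in $a$. For two coexisting pure phases, the ergodic theorem applied to the density gives

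$$D(a)\to1\qquad(a\to\infty).\tag{S2}$$

**Lemma 2.** *Suppose that density identifies the phases near an end point $c$.*

*(i) If $c\notin\mathcal C$, there are points $c_n\in\mathcal C$ tending to $c$. Along any such sequence, both pure phases converge to the unique state at $c$.*

*(ii) If $c\in\mathcal C$, there are isothermal segments $I_n$ that avoid $\mathcal C$ and shrink to $c$. The state varies continuously along $I_n$, and the states at its two ends converge to $\mu_c^-$ and $\mu_c^+$.*

*Proof.* Part (i) follows from Lemma 1(a) and uniqueness at $c$.

For (ii), take $h_n\downarrow0$. By Lemma 1(b), every state at $(T_c,\alpha_c-h_n)$ has density at most $\rho_c^-$. By Lemma 1(a), we can choose $T_n\to T_c$ on the one-phase side so that the density at $(T_n,\alpha_c-h_n)$ is at most $\rho^-_c+1/n$. We likewise require the density at $(T_n,\alpha_c+h_n)$ to be at least $\rho_c^+-1/n$.

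Let $I_n$ join these two points. Any limit of the states at its left end has density $\rho_c^-$ and so equals $\mu_c^-$. The same argument applies at the right end. Continuity along $I_n$ follows from uniqueness and Lemma 1(a). ∎

**S2. Proof of Theorem 1.**

The first step below is a classical version of Kim's observation [20] that approximate conditional independence lets small regions determine larger ones. That step amplifies errors. We use the common Gibbs distribution in a cavity to reduce them again, so that the argument can be repeated on all scales.

**Lemma 3.** *Let $\mu,\nu$ be states at the same state point, with $\Phi_\mu(L),\Phi_\nu(L)\le1/400$. If $D(2L)\le1/100$, then $D(5L/2)<1/100$.*

*Proof.* Put $\sigma=\Phi_\mu(L)+\Phi_\nu(L)\le1/200$, and write $D_A=\|\mu_A-\nu_A\|$ for the distance between the restrictions to $A$.

For regions $A,B,C$, define $\tilde\mu$ by sampling $(\omega_B,\omega_C)$ from $\mu$ and then sampling $\omega_A$ from $\mu(\cdot|\omega_B)$. Define $\tilde\nu$ in the same way. By Eq. (1),

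$$\|\mu_{ABC}-\tilde\mu\|=\varphi_\mu(A,C|B).$$

Changing the conditional law of $\omega_A$ from that of $\mu$ to that of $\nu$ moves $\tilde\mu$ by at most $D_{AB}+D_B$. Changing the law of $(\omega_B,\omega_C)$ then moves it by at most $D_{BC}$. Hence

$$\|\tilde\mu-\tilde\nu\|\le D_{AB}+D_B+D_{BC}.\tag{S3}$$

Apply this to the three boxes in turn. In each, $A\cup B$ and $B\cup C$ are translates of the preceding box, starting with $Q_{2L}$. Each step therefore multiplies the distance by at most 3 and adds at most $\sigma$:

$$D(3L)\le27D(2L)+13\sigma\le0.335 .$$

Now take the cavity geometry. The layer $C$ has width $R$ and surrounds a region containing $A$. The law of $\omega_A$ given $\omega_C=\eta$ is thus the same kernel $K_\eta$ for both states. For every $\eta$,

$$D(5L/2)\le\|K_\eta-\mu_A\|+\|K_\eta-\nu_A\| .$$

Integrate against the measure $\min(\mu_C,\nu_C)$, whose mass is at least $1-D(3L)$. The right side integrates to at most $\sigma$. Therefore $D(5L/2)\le0.005/0.665<1/100$. ∎

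Eq. (S3) also gives $|\Phi_\mu(L)-\Phi_\nu(L)|\le4D(3L)$ for any two states. So $\Phi(L)$ is continuous under convergence of states.

Suppose now that the first claim of Theorem 1 fails. Then there is an $L_0$ such that all pure phases near $c$ have $\Phi(L)\le1/400$ for all $L\ge L_0$.

If $c\notin\mathcal C$, Lemma 2(i) gives two coexisting pure phases with $D(2L_0)\le1/100$. Iterating Lemma 3 gives $D\big(2L_0(5/4)^k\big)\le1/100$ for all $k$. This contradicts Eq. (S2).

If $c\in\mathcal C$, use Eq. (S2) to fix $L\ge L_0$ with $D(2L)>1/100$ for the pair $\mu_c^\pm$. By Lemma 2(ii) and the intermediate value theorem, for large $n$ some state on $I_n$ is at distance exactly $1/100$ from $\mu_c^-$ in $Q_{2L}$. A subsequence converges to a state $\nu$ at $c$ with $\Phi_\nu(L)\le1/400$. For the pair $\nu,\mu_c^-$, Lemma 3 gives

$$1/100=D(2L)\le D(5L/2)<1/100,$$

again a contradiction.

It remains to prove the alternative. If $c\notin\mathcal C$, Lemma 1(a) gives (i). Otherwise let $\Delta>0$ be the jump at $c$, and put

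$$J(\beta,h)=\psi(\beta,\alpha_c+h)+\psi(\beta,\alpha_c-h)-2\psi(\beta,\alpha_c).$$

Convexity gives $J(\beta_c,h)\ge\Delta h$. It also gives a local Lipschitz constant $\ell>0$ for $\psi$. With $t=|\beta-\beta_c|$ and $h=8\ell t/\Delta$, we find

$$J(\beta,h)\ge\Delta h-4\ell t=\Delta h/2 .$$

On the one-phase side, $J(\beta,h)$ is at most $h^2$ times the supremum of the slopes $\partial\rho/\partial\alpha$ on $[\alpha_c-h,\alpha_c+h]$. Here slopes are understood as difference quotients. That supremum is thus at least $\Delta^2/(16\ell t)$. The compressibility is $\beta\rho^{-2}\partial\rho/\partial\alpha$ and $\rho\le\lambda$, so (ii) follows. ∎

**S3. Proof of Theorem 2.**

Order configurations by inclusion. Write $\mu\preceq\nu$ if every increasing function has at least as large a mean under $\nu$ as under $\mu$. Equivalently, the two can be coupled so that the first configuration is contained in the second. A state is *associated* if any two increasing functions have nonnegative covariance.

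We use the comparison and Fortuin-Kasteleyn-Ginibre (FKG) inequalities for point processes [21]. For a cooperative fluid, they say that $\gamma_\Lambda(\cdot|\eta)$ is associated, increases with $\eta$, and is dominated by the Poisson process of density $\lambda$.

These inequalities have the following standard consequences. As $\Lambda$ grows, the distributions with empty exterior increase, and those with a Poisson exterior of density $\lambda$ decrease. Their limits are the smallest and largest Gibbs states. Both are associated and have all the symmetries of the potential. Two ordered states of equal density coincide, because the coupling leaves no extra molecules.

These two limits are therefore $\mu^-$ and $\mu^+$, and density identifies the phases. Association passes to limits of states, and it implies $0\le H\le\lambda^2$.

The next lemma is the key estimate. Its last step uses Lebowitz's method of bounding covariances by those of particle numbers [22].

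**Lemma 4.** *Let $\mu\preceq\nu$ be associated states at the same state point, with density difference $\Delta>0$. Let $S$ be the shell $a\le r<a+R$, with $a>0$. If $\Delta|S|\le1/2$, then*

$$\int_S(H_\mu+H_\nu)\,d^3r\ \ge\ \Delta/4 .\tag{S4}$$

*Proof.* Let $b$ be a small ball at the origin, and let $N_b$ and $N_S$ count the molecules in $b$ and $S$. Let $f$ be the conditional mean of $N_b$ given the configuration in $S$. Because $S$ has width $R$, $f$ is the same function for both states. Put $p(t)=\mu(f>t)$ and $q(t)=\nu(f>t)$. Then

$$\Delta|b|=\int_0^\infty(q-p)\,dt .$$

In the ordered coupling, the configurations in $S$ differ with probability at most $\Delta|S|$. Hence $q-p\le1/2$. Combining this with the identity

$$p(1-p)+q(1-q)=(q-p)(1-q+p)+2p(1-q)$$

gives $q-p\le2[p(1-p)+q(1-q)]$.

Let $f'$ be an independent copy of $f$ under $\mu$, and let $G$ be the average of $\operatorname{sgn}(f-f')$ over $f'$. Then $G$ is a function of $\omega_S$ with mean zero and $|G|\le1$. Moreover,

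$$\int_0^\infty p(1-p)\,dt=\tfrac12\langle|f-f'|\rangle=\langle fG\rangle_\mu=\operatorname{Cov}_\mu(N_b,G).$$

Adding a molecule to $S$ raises $2N_S$ by 2 and changes $G$ by at most 2. So $2N_S-G$ is increasing, and association gives

$$\operatorname{Cov}_\mu(N_b,G)\le2\operatorname{Cov}_\mu(N_b,N_S).$$

The same reasoning applies to $\nu$. Therefore

$$\Delta|b|\le4\int_b d^3r'\int_Sd^3r\,(H_\mu+H_\nu)(\mathbf r-\mathbf r').$$

Divide by $|b|$ and shrink $b$ to a point. Since $H$ is bounded, Eq. (S4) follows. ∎

Put $m=(8\pi R^3\Delta)^{-1/2}$ and suppose $m\ge4$, which is the condition on $\Delta$ in Theorem 2. Take the disjoint shells with $a=kR$ for $k=1,\dots,\lfloor m\rfloor-1$. Each has volume at most $4\pi(k+1)^2R^3\le1/(2\Delta)$, and there are at least $m/2$ of them. Lemma 4 gives

$$M_\mu+M_\nu\ge\frac{\Delta R^2}{4}\sum_kk^2\ge\frac{\Delta R^2m^3}{96}=\frac{m}{768\pi R}.\tag{S5}$$

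Taking $\mu=\mu^-$ and $\nu=\mu^+$ proves Eq. (3).

Suppose that $M\le M_0$ for all pure phases near an end point $c$. If $c\notin\mathcal C$, Lemma 2(i) supplies arbitrarily small jumps, contradicting Eq. (3).

If $c\in\mathcal C$, fix any $\Delta$ with $0<\Delta<\rho^+_c-\rho^-_c$. For large $n$, the segment $I_n$ contains a state of density $\rho_c^-+\Delta$. A subsequence converges to an associated state $\nu$ at $c$ with that density, and $\mu_c^-\preceq\nu$.

The integral of $r^2H$ over each bounded ball converges along this subsequence, by total variation convergence and the moment bounds. Since $H\ge0$, we obtain $M_\nu\le M_0$. For small $\Delta$, Eq. (S5) for the pair $\mu_c^-,\nu$ is then contradicted. Thus $M$ is unbounded near $c$.

Finally, for any $a>0$, splitting the integral at radius $a$ gives $\int H\le\frac{4\pi}{3}\lambda^2a^3+M/a^2$. Hence

$$\frac1{6\xi^2}\le\frac{\lambda+\frac{4\pi}3\lambda^2a^3}{M}+\frac1{a^2}.$$

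Choosing $a$ proportional to $M^{1/5}$ yields $\xi\ge\text{const}\cdot M^{1/5}$ for large $M$. This proves that $\xi$ is unbounded and, with Eq. (3), gives the exponent $1/10$. ∎

**S4. Proof of Theorem 3.**

The one-component Widom-Rowlinson fluid has energy $\varepsilon V/v$, where $V$ is the volume covered by balls of volume $v$ around the molecules. Its dimensionless parameters are $x=vz$ and $y=\beta\varepsilon$. Let $\mathcal K$ be the set of $(x,y)$ at which its Gibbs state is not unique. By Section S3, this is exactly where its density jumps.

We use the following results, which hold for a sufficiently large constant $Y\ge10$:

- If $\min(x,y)<1/Y$, then $(x,y)\notin\mathcal K$.
- If $\max(x,y)\ge Y$, then $(x,y)\in\mathcal K$ if and only if $x=y$.

Non-uniqueness at large $x=y$ is due to Ruelle [8]; see also Ref. [9]. The uniqueness statements are given by Dereudre and Houdebert [10], in their Propositions 3.1 and 3.2 and Theorem 2, including the dual versions with $x$ and $y$ exchanged.

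Thus $\overline{\mathcal K}$ consists of the ray $x=y\ge Y$ and a compact subset of $[1/Y,Y]^2$. On $\overline{\mathcal K}$ we have $x/y\ge Y^{-2}$, and $y$ attains a minimum $y_*\in[1/Y,Y]$. A minimizing point is an end point, so Theorem 2 makes it a critical point of the Widom-Rowlinson fluid.

In the fluid of Eq. (4), the insertion energy is $\varepsilon_s$ times the uncovered fraction of the new ball, plus $\delta$ if $s=2$. It is nonnegative and cooperative. The grand partition function factorizes into two Widom-Rowlinson factors with

$$x_1=v_1z,\qquad x_2=v_2ze^{-\beta\delta},\qquad y_s=\beta\varepsilon_s .$$

Their density jumps add. Hence $\mathcal C=\mathcal C_1\cup\mathcal C_2$, where $\mathcal C_s$ is the set on which $(x_s,y_s)\in\mathcal K$.

*Parts (a) and (c).* On $\overline{\mathcal C_2}$, the conditions on the parameters give

$$y_1=\frac{\varepsilon_1}{\varepsilon_2}\,y_2\ge2Y,\qquad \frac{x_1}{y_1}=\frac{v_1\varepsilon_2}{v_2\varepsilon_1}\,e^{\beta\delta}\,\frac{x_2}{y_2}\ge2Y^2\,\frac{x_2}{y_2}\ge2 .\tag{S6}$$

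So $\overline{\mathcal C_2}$ lies strictly on the liquid side of the vapor-liquid line $x_1=y_1$, and it is disjoint from $\overline{\mathcal C_1}$.

For $k_BT\le\varepsilon_2/Y$, both $y_s$ are at least $Y$. The jumps then occur exactly at $x_1=y_1$ and $x_2=y_2$. The pure phases are homogeneous and isotropic by Section S3. This proves (a).

The highest temperature in $\overline{\mathcal C_s}$ is $\varepsilon_s/k_By_*$. A point attaining it is an end point, because the two closures are disjoint. Theorem 2 now gives (c).

*Part (b).* Write the pressure of one factor as $\beta P_sv_s=w(x_s,y_s)-y_s$. Let $\Lambda^+$ be the box $\Lambda$ enlarged by the ball radius. Multiplying the partition function by $e^{y|\Lambda^+|/v}$ gives a power series in $x$ and $y$ with nonnegative coefficients. Hence $w$ is nondecreasing and convex in $(\ln x,\ln y)$. The bounds $0\le V\le|\Lambda^+|$ give

$$x\le w\le x+y .$$

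Let $(n_s,n_s')$ be a subgradient of $w$ in these logarithmic variables at $(x_s,y_s)$. Both entries are nonnegative.

Along the LLT we have $x_2=y_2$ and $x_1=(v_1/v_2)\,y_2e^{\beta\delta}$. The pressure is locally Lipschitz in $\beta$ along this line, and for almost every $\beta$,

$$\beta^2\frac{dP}{d\beta}=\frac{\beta\delta\,n_1+n_1+n_1'-w(x_1,y_1)}{v_1}+\frac{n_2+n_2'-w(x_2,y_2)}{v_2}.$$

Eq. (S6) with $x_2=y_2$ gives $y_1\le x_1/200$. By convexity,

$$n_1\ge10\left[w(x_1,y_1)-w(x_1e^{-0.1},y_1)\right]\ge10\left[x_1(1-e^{-0.1})-y_1\right]\ge0.9\,x_1 .$$

Also $w(x_1,y_1)\le1.005\,x_1$ and $w(x_2,y_2)\le2y_2$. For $\beta\delta\ge1$, it follows that

$$\beta^2\frac{dP}{d\beta}\ \ge\ 0.795\,\frac{x_1}{v_1}-\frac{2y_2}{v_2}=\big(0.795\,e^{\beta\delta}-2\big)\frac{y_2}{v_2}>0 .$$

The LLT pressure therefore decreases strictly with temperature. ∎

**References:**

[1] P. H. Poole, F. Sciortino, U. Essmann, and H. E. Stanley, Nature **360**, 324 (1992).

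[2] J. C. Palmer et al., Nature **510**, 385 (2014).

[3] P. G. Debenedetti, F. Sciortino, and G. H. Zerze, Science **369**, 289 (2020).

[4] T. E. Gartner III, P. M. Piaggi, R. Car, A. Z. Panagiotopoulos, and P. G. Debenedetti, Phys. Rev. Lett. **129**, 255702 (2022).

[5] F. Sciortino, Y. Zhai, S. L. Bore, and F. Paesani, Nat. Phys. **21**, 480 (2025).

[6] S. You et al., Science **391**, 1387 (2026).

[7] B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970).

[8] D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971).

[9] J. T. Chayes, L. Chayes, and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995).

[10] D. Dereudre and P. Houdebert, Ann. Inst. H. Poincaré Probab. Stat. **57**, 387 (2021); numbering follows arXiv:1807.04988.

[11] J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[12] Q. He, I. Jauslin, J. L. Lebowitz, and R. Peled, arXiv:2510.24825.

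[13] D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.

[14] M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[15] C. A. Cerdeiriña and H. E. Stanley, Phys. Rev. Lett. **120**, 120603 (2018).

[16] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004); A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[17] V. Holten and M. A. Anisimov, Sci. Rep. **2**, 713 (2012).

[18] C. W. Hsu, J. Largo, F. Sciortino, and F. W. Starr, Proc. Natl. Acad. Sci. USA **105**, 13711 (2008).

[19] D. Dereudre, in *Stochastic Geometry*, Lecture Notes in Mathematics Vol. 2237 (Springer, 2019), p. 181.

[20] I. H. Kim, arXiv:1405.0137.

[21] H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).

[22] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972).
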